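# Grounded Lipschitz functions on trees: sharper flatness and the parity transition at $M\sim d\log d/(2\pi^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_k$ be the law at the root of a uniformly random grounded $M$-Lipschitz function on the $d$-ary tree of depth $k$. We sharpen the tail bound of Peled, Samotij and Yehudayoff and locate the transition they predicted. For $1\ll d\ll M$ and large $k$, the root is nearly uniform on $[-M/2,M/2]$, with doubly exponential tails outside this interval. For every $d\ge2$, the laws $p_k$ converge when $M$ is large, and also in the real-valued model. As $d\to\infty$, the threshold for convergence is $M=(1+o(1))\,d\log d/(2\pi^2)$.

## 1. Introduction

Consider the rooted $d$-ary tree of depth $k$. Choose uniformly an integer-valued function on its vertices that vanishes on the leaves and changes by at most $M$ along edges. Let $p_k$ be the law of its value at the root. We write $M=\infty$ for the real-valued model with Lipschitz constant $1$. For a law $p$, we write $p(>x)$ for $p((x,\infty))$.

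### Previous results

Peled, Samotij and Yehudayoff [PSY] proved that for all $M,k,t\ge1$,
$$p_k(M+t)\le\beta^{\,d^{\lfloor (t-1)/M\rfloor}}p_k(0),\tag{1.1}$$
where $\beta=9/10$ for $d=2$ and $\beta=(3/4)^d$ for $d\ge3$. They predicted that for $M\gg d$ the law $p_k$ is not concentrated on one value and converges as $k\to\infty$. They asked for a proof of a transition between this regime and one in which $p_k$ depends on the parity of $k$.

Butler, Krishnan, Ray and Spinka [BKRS] proved that for $M=1$ convergence holds exactly when $2\le d\le7$. Their work also gives non-convergence for $M\le cd/\log d$, as announced in [PSY]. They left the transition for general $M$ open. Heller and Spinka [HS] and Aru and Blanc [AB] have since studied localisation on general and random trees. To my knowledge, convergence of $p_k$ was not known for any $M\ge2$, and non-convergence was not known beyond $M$ of order $d/\log d$.

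### New results

For $d\ge3$, let $\alpha=\alpha_d$ be the root in $(0,1)$ of $\alpha=((1+\alpha)/2)^d$. Since $\alpha_d\le\alpha_3=\sqrt5-2$, we have $\alpha_d\le0.62^d$, and hence $\alpha_d=(1+o(1))2^{-d}$.

**Theorem 1 (flatness).** Let $M$ be finite.

(a) For $d\ge3$, inequality (1.1) holds with $\beta=\alpha_d$. No $\beta<2^{-d}$ works for all $M,k,t$.

(b) For each $\varepsilon\in(0,\frac12)$ there is $C_\varepsilon$ such that, if $d\ge C_\varepsilon$ and $M\ge C_\varepsilon d$, then
$$\limsup_{k\to\infty}p_k\big(>(n-\tfrac12+\varepsilon)M\big)\le\exp(-\varepsilon d^{\,n})\qquad\text{for all integers }n\ge1.$$
Moreover, for large $k$, the law $p_k$ is within $\varepsilon$ in total variation of the uniform law on $\mathbb Z\cap[-M/2,M/2]$.

At the heights in (b), inequality (1.1) gives nothing for $n=1$, and an exponent of order only $d^{n-1}$ for $n\ge2$.

**Theorem 2 (convergence).** For every $d\ge2$ there is $M_0(d)<\infty$ such that $p_k$ converges in total variation whenever $M_0(d)\le M\le\infty$.

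**Theorem 3 (sharp transition).** For every $\varepsilon>0$ and all $d\ge d_0(\varepsilon)$:

(a) if $M\ge(1+\varepsilon)\dfrac{d\log d}{2\pi^2}$, then $p_k$ converges in total variation;

(b) if $1\le M\le(1-\varepsilon)\dfrac{d\log d}{2\pi^2}$, then $p_k$ does not converge.

Thus the convergence predicted in [PSY] holds for all $d\ge2$ and $M\ge Cd\log d$, with $C$ absolute. It is false if "$M\gg d$" means only that $M/d$ is large.

### Outline and sources of ideas

Every limit point of $p_k$ is a 2-cycle of the tree recursion, and convergence follows if all these cycles are linearly stable (Section 3). For large $d$, the edge of the distribution is governed by a planar map. Informally, a restoring effect of size $1/d$ competes with a lattice effect of size $e^{-2\pi^2M/d}$, which comes from the splitting of the separatrices of that map.

The Lyapunov function in Section 3 is that of Boyd's power method [B]. The logistic profile in Section 6 also appears in the random assignment problem [A]. Section 8 adapts Ushiki's argument against saddle connections [U], Lazutkin's complex matching method (see [G]), and the use of Borel transforms to show that a splitting constant is nonzero (see [GS]). No theorem from these papers is assumed.

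## 2. The recursion

Let $M$ be finite and put
$$Kp(x)=\sum_{|y-x|\le M}p(y),\qquad Z(p)=\sum_xKp(x)^d,\qquad Tp=\frac{(Kp)^d}{Z(p)}.$$
As in [PSY], $p_0=\delta_0$ and $p_{k+1}=Tp_k$. Call a function *bell-shaped* if it is nonnegative, even and nonincreasing in $|x|$. The operator $K$ preserves this property, because
$$Kp(x)-Kp(x+1)=p(x-M)-p(x+M+1).\tag{2.1}$$

For $d\ge3$, let $\mathcal P$ be the set of bell-shaped probability vectors with $p(x+M+1)\le\alpha p(x)$ for all $x\ge0$. It is closed and convex, and it contains $\delta_0$.

**Lemma 2.1.** $T\mathcal P\subset\mathcal P$.

*Proof.* For $x\ge0$, let $A=p([x-M,x])$ and $B=p([x+1,x+M])$. Then $B\le p([x,x+M])\le A$, so
$$Kp(x+M+1)\le B+\alpha A\le\tfrac{1+\alpha}2(A+B)=\tfrac{1+\alpha}2Kp(x).$$
Raise this to the power $d$. ∎

*Proof of Theorem 1(a).* We claim that $p_k(x+M+1)\le\alpha^{d^n}p_k(x)$ for all $k\ge0$ and $x\ge nM$. The case $k=0$ is trivial, and the case $n=0$ is Lemma 2.1. The case $(n,k)$ follows from $(n-1,k-1)$ by applying $K$ and raising to the power $d$. Now take $x=t-1$. For optimality, note that $p_2(M+1)/p_2(0)=(M/(2M+1))^d\to2^{-d}$ as $M\to\infty$. ∎

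For $p\in\mathcal P$ and large $d$ we will use
$$p(>M)\le\alpha,\qquad p(x)\le\frac1{2|x|+1},\qquad\frac M{3d}\le Z(p)\le2M+1.\tag{2.2}$$
The lower bound on $Z(p)$ holds because (2.1) gives $Kp(x)\ge1-2\alpha-1/d$ for $|x|\le M/d$. We also have, for all real $x$,
$$Tp(>x+M)\le\frac{2M+1}{Z(p)}\,p(>x)^d.\tag{2.3}$$
Indeed, the values $Kp(y)$ with $y>x+M$ are each at most $p(>x)$, and their sum is at most $(2M+1)p(>x)$.

## 3. Reduction to linear stability

In this section and the next, $d\ge2$ and constants depend only on $d$. For finite $M$, rescale $\mathbb Z$ to $M^{-1}\mathbb Z$ and give each point mass $1/M$. Then for every $M\le\infty$, the operator $K$ is integration over $[x-1,x+1]$, and the densities satisfy $p_{k+1}\propto(Kp_k)^d$.

Let $E$ be the space of even functions in $L^{d+1}$, and let $S$ be the set of its bell-shaped elements of norm $1$. Put
$$\Phi(u)=\|K(u^d)\|_{d+1},\qquad Gu=K(u^d)/\Phi(u).$$
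By Young's inequality these maps are $C^1$ near $S$. If $u^d\propto p$, then $(Gu)^d\propto Tp$. For $u\in S$ and $v=Gu$, Hölder's inequality gives
$$\Phi(u)=\langle v^d,K(u^d)\rangle=\langle K(v^d),u^d\rangle\le\Phi(v),\tag{3.1}$$
with equality only if $Gv=u$.

For $t\in[0,1]$, let $u^{(t)}\in S$ be proportional to $((1-t)p_1+tp_2)^{1/d}$. These functions are uniformly bounded and supported in $[-2,2]$, so $\Phi(u^{(t)})\ge c>0$. By (3.1), $\Phi\ge c$ along their orbits.

Every $u\in S$ satisfies $u(x)\le|2x|^{-1/(d+1)}$ and $K(u^d)\le C$. Also, $K$ maps bounded functions to Lipschitz functions. So for $n\ge2$, the function $u=G^nu^{(t)}$ satisfies
$$u(x)\le C(1+|x|)^{-d/(d+1)},\qquad\operatorname{Lip}(u)\le C.\tag{3.2}$$
The dominating function lies in $L^d$, since $d^2>d+1$. Hence the orbits are precompact in $L^d\cap L^\infty$.

Let $\mathcal C$ be the set of all limit points of these orbits. For $u\in\mathcal C$ we have $\Phi(Gu)=\Phi(u)$, and so $G^2u=u$. In particular:

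**Lemma 3.1.** Every subsequence of $(p_k)$ has a further subsequence that converges in total variation to some $p$ with $T^2p=p$.

For $u\in\mathcal C$, put $v=Gu$ and $\Phi=\Phi(u)$. Then $K(u^d)=\Phi v$ and $K(v^d)=\Phi u$, which forces $u,v>0$ everywhere. Define the weights $a=du^{d-1}/\Phi$ and $b=dv^{d-1}/\Phi$.

**Proposition 3.2.** If $p_k$ does not converge in total variation, then for some $u\in\mathcal C$ there are $\theta\ge1$ and nonzero $w,z\in E$ with
$$\theta z=K(aw),\qquad\theta w=K(bz),\qquad\langle w,u^d\rangle=0.\tag{3.3}$$

*Proof.* Suppose there are none. For $u\in\mathcal C$,
$$DG(u)w=K(aw)-d\langle w,u^d\rangle v.$$
This operator is compact because $a$ vanishes at infinity, and its range is orthogonal to $v^d$.

An eigenvector $w$ of $D(G^2)(u)$ with eigenvalue $\Lambda\ne0$ therefore satisfies $\langle w,u^d\rangle=0$ and $K(bK(aw))=\Lambda w$. Pairing with $a\bar w$ shows that $\Lambda>0$. If $\Lambda\ge1$, we obtain (3.3) with $\theta=\sqrt\Lambda$. So the spectral radius is less than $1$, and each $u\in\mathcal C$ attracts a neighbourhood under $G^2$.

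It follows that $\lim_nG^{2n}u^{(t)}$ exists for each $t$ and is locally constant in $t$. The limits at $t=0$ and $t=1$ therefore agree. Since $u^{(1)}=Gu^{(0)}$, the sequence $p_k$ converges. ∎

## 4. Proof of Theorem 2

Suppose convergence fails for $M=\infty$, or for a sequence $M\to\infty$. Take solutions of (3.3), normalised by $\max(\|w\|_\infty,\|z\|_\infty)=1$. By (3.2) and (3.3), $\theta$ is bounded, and $u,v,w,z$ are uniformly Lipschitz and tend to zero uniformly at infinity. Arzelà–Ascoli and dominated convergence give, in either case, a cycle $(u,v)$ on $\mathbb R$ and a nontrivial even solution of (3.3). All four functions are $C^1$, bounded, and have bounded derivatives.

Put $p=u^d$, $h=w/u$ and $g=z/v$, and define $P\varphi=K(p\varphi)/Kp$. Then $\theta g=d\,Ph$. Direct differentiation gives
$$(Ph)'(x)=\int_{x-1}^{x+1}Q(x,y)h'(y)\,dy,$$
where, for $|x-y|<1$,
$$Q(x,y)=\partial_xP1_{(y,\infty)}(x)=\frac{p(x+1)\int_{x-1}^yp+p(x-1)\int_y^{x+1}p}{Kp(x)^2}>0.$$
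Integrating by parts, and using $Kp=\Phi v$ and the symmetry of $K$, we get
$$\int_{y-1}^{y+1}v(x)^{d+1}Q(x,y)\,dx=-\frac{d+1}{d\Phi}\int(v^d)'K(p1_{(y,\infty)})=-\frac{d+1}d\int_y^\infty u^du'=\frac{u(y)^{d+1}}d.$$
By the triangle inequality,
$$\theta\int|g'|v^{d+1}\le\int|h'|u^{d+1}=\int|w'u-wu'|\,u^{d-1}<\infty.$$

The same holds with $(h,u)$ and $(g,v)$ exchanged. Since $\theta\ge1$, both inequalities are equalities. By continuity,
$$\theta|g'(x)|=d\int_{x-1}^{x+1}Q(x,y)|h'(y)|\,dy\qquad\text{for every }x.$$
So $g'(x)=0$ forces $h'=0$ on $(x-1,x+1)$, and the same holds with $g$ and $h$ exchanged. Evenness gives $g'(0)=h'(0)=0$, so $g$ and $h$ are constant. Now $\langle w,u^d\rangle=0$ gives $w=z=0$, a contradiction. ∎

## 5. Cycles for large $d$

From now on $d\to\infty$. The symbol $\omega$ denotes any quantity that is $O(e^{-cd})$ uniformly in $M$.

We return to $\mathbb Z$. Let $p,q\in\mathcal P$ satisfy $q=Tp$ and $p=Tq$, and put
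$$Z=Z(q),\qquad Z'=Z(p),\qquad u_j=q([j-M,\infty)),\qquad v_j=p((-\infty,j]).$$
For $0\le j\le M$, (2.2) gives $Kq(j)=u_j+\omega$ and $Kp(j-M)=v_j+\omega$. Hence
$$Z(v_j-v_{j-1})=u_j^d+\omega,\qquad Z'(u_j-u_{j+1})=v_j^d+\omega.\tag{5.1}$$

**Lemma 5.1.** Suppose also that $M/d\to\infty$. Then, uniformly over such cycles, $Z,Z'=(1+o(1))M$, and $p$ is within $o(1)$ in total variation of the uniform law on $\mathbb Z\cap[-M/2,M/2]$. For fixed $\varepsilon\in(0,\frac12)$, eventually $p(>(n-\frac12+\varepsilon)M)\le e^{-\varepsilon d^n}$ for all $n\ge1$.

*Proof.* Let $H_j=Z'u_j^{d+1}+Zv_{j-1}^{d+1}$. Convexity and (5.1) give
$$H_{j+1}-H_j\ge-(d+1)u_j^d(v_j^d-v_{j-1}^d)-\omega.$$
Since $u_j\le1$ and $H_0\ge Z'(1-\omega)$, summing gives
$$Z'u_{j+1}^d+(Z+d+1)v_j^d\ge Z'-M\omega.$$
Sum this over $0\le j<M$. By (5.1) and symmetry, $\sum u_{j+1}^d\le Z/2+M\omega$ and $\sum v_j^d\le Z'/2+M\omega$. Dividing by $Z'\ge M/(3d)$, we find $Z\ge M-d-M\omega$. The same holds for $Z'$. Thus $p,q\le(1+o(1))/M$ pointwise.

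Let $t_n$ be the larger of the masses that $p$ and $q$ put above $(n-\frac12+\varepsilon)M$. Then $t_0\le1-\varepsilon+o(1)$, and $t_{n+1}\le3t_n^d$ by (2.3). Hence
$$t_n\le(3^{1/(d-1)}t_0)^{d^n}\le e^{-\varepsilon d^n}.$$
As $\varepsilon$ is arbitrary, $p$ has mass $1-o(1)$ on $|x|\le(\frac12+o(1))M$. With the pointwise bound, this proves closeness to the uniform law. It also gives $1/Z\ge p(0)\ge(1-o(1))/M$, and likewise for $Z'$. ∎

Lemmas 3.1 and 5.1 prove Theorem 1(b).

## 6. Convergence above the threshold

### 6.1 A planar map

Let $h(z)=(1-z/d)^d$, and define on $\mathbb C^2$
$$F(U,V)=(U',\,V-\lambda h(U')),\qquad U'=U+\mu h(V).\tag{6.1}$$
We have $h(z)=(1+o(1))e^{-z}$ for $|z|=O(\log d)$. When $\lambda\to0$ and $\mu/\lambda\to1$, the map $F$ is a consistent Euler scheme with step $\lambda$ for
$$\dot U=e^{-V},\qquad\dot V=-e^{-U}.\tag{6.2}$$
Along (6.2), the quantity $I=e^{-U}+e^{-V}$ is constant and $\dot U-\dot V=I$.

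The iterates $(U_n,V_n)$ have a trapping region. If $\operatorname{Re}U_0>5$ and $|V_0|<\frac1{10}$, then induction gives
$$\operatorname{Re}U_n\ge\operatorname{Re}U_0+\lambda n/2,\qquad|V_n-V_0|\le4e^{-\operatorname{Re}U_0}.\tag{6.3}$$
This holds for $\mu/\lambda$ near $1$, as long as $|U_n|=O(\log d)$. If $h(z)$ is replaced by $e^{-z}$, it holds for all $n$ and all $\lambda=\mu>0$.

**Lemma 6.1.** Fix $\vartheta'<\pi$. Suppose $\lambda\to0$, $\mu/\lambda\to1$ and $L=20\log d+O(1)$, and let $N=\lceil2L/\lambda\rceil$. Put $(U_n,V_n)=F^n(t,L-s)$ and $s_n=s-L+\lambda n$. Then
$$V_n=\log(1+e^{-s_n})+o(1),\qquad U_n=\log(1+e^{s_n})+o\big(1+(\operatorname{Re}s_n)^+\big),$$
uniformly for $0\le n\le N+1$ and complex $t,s$ with $|t|\le1/d$, $|\operatorname{Re}s|\le2$ and $|\operatorname{Im}s|\le\vartheta'$.

*Proof.* Fix a large $X$. While $\operatorname{Re}s_n\le-X$, induction gives
$$|U_n|\le1/d+Ce^{\operatorname{Re}s_n},\qquad|V_n+s_n|\le C'(L/d+e^{\operatorname{Re}s_n}).$$
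Indeed, $|V_i+s_i|\le1$ for $i<n$ yields the first bound, and $|1-h(U)|\le2|U|$ then yields the second.

When $\operatorname{Re}s_n$ reaches $-X$, we therefore have $I=1+O(e^{-X})$ and $U_n-V_n=s_n+O(e^{-X})$. The solution of (6.2) from this point satisfies $U=\log(1+e^{U-V})-\log I$. So it stays within $O(Xe^{-X})$ of the claimed curve for time $2X$, and the Euler scheme follows it up to $o(1)$.

After that, (6.3) gives $V_n=O(Xe^{-X})$ and $U_{n+1}-U_n=\lambda(1+O(Xe^{-X}))$. Let $d\to\infty$ and then $X\to\infty$. ∎

### 6.2 Proof of Theorem 3(a)

By Theorem 2 we may assume that $M$ is finite. Suppose convergence fails, and take the cycle given by Proposition 3.2. Its laws $p,q$ lie in $\mathcal P$, since $\mathcal P$ is closed, convex and invariant.

Put $\lambda=d/Z$ and $\mu=d/Z'$. Both are $(1+o(1))d/M$ by Lemma 5.1. Fix $\pi/(1+\varepsilon)<\vartheta<\vartheta'<\pi$. The hypothesis on $M$ gives
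$$\lambda^{-1}e^{-2\pi\vartheta/\lambda}\le d^{-1-c}\quad\text{for some }c=c(\varepsilon)\in(0,1).\tag{6.4}$$

**Step 1: the edge of the cycle.** By (5.1), the sequence $(\bar U_j,\bar V_j)=(d(1-u_j),d(1-v_j))$, for $0\le j\le M$, is an orbit of $F$ up to an error $\lambda\omega$ per step.

Let $m$ be the first index with $\bar V_m\le20\log d$. Lemma 5.1 gives $m=(\frac12+o(1))M$. Put $L=\bar V_m=20\log d+o(1)$ and $t_0=\bar U_m$. Summing the increments of $\bar U$ gives $t_0=O(d^{-19})$.

Let $U_n(s),V_n(s)$ be the iterates of Lemma 6.1 with $t=t_0$, and note that $N=o(M)$. On $[-1,d]^2$ the map $F$ is $(1+O(\lambda))$-Lipschitz, and $e^{O(\lambda N)}=d^{O(1)}$. So
$$(\bar U_{m+n},\bar V_{m+n})=(U_n(0),V_n(0))+\omega\qquad(0\le n\le N).\tag{6.5}$$

**Step 2: shifting the edge has almost no effect.** Let $\Gamma(s)=V_N(s)$. We have
$$F(t_0,L-s)=\big(t_0+O(\lambda d^{-20}),\ L-s-\lambda+O(\lambda d^{-19})\big).$$
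By Lemma 6.1 and Cauchy's estimates, $\partial_tV_N=O(d)$ and $\partial_sV_N=O(1)$ on any slightly smaller domain. Also $V_{N+1}-V_N=O(\lambda d^{-10})$. Therefore
$$\Gamma(s+\lambda)-\Gamma(s)=O(\lambda d^{-10})\qquad(|\operatorname{Re}s|\le1,\ |\operatorname{Im}s|\le\vartheta).$$
Integrate $\Gamma(s)(\pi/\lambda)^2/\sin^2(\pi s/\lambda)$ around the rectangle $|\operatorname{Re}s|\le\lambda/2$, $|\operatorname{Im}s|\le\vartheta$. The residue is $\Gamma'(0)$. The two vertical sides together contribute $O(d^{-10})$, and the horizontal sides contribute $O(\lambda^{-1}e^{-2\pi\vartheta/\lambda})$. By (6.4), $\Gamma'(0)=O(d^{-1-c})$.

**Step 3: the spectrum at the edge.** At $s=0$, put
$$a_n=\lambda(1-U_n/d)^{d-1},\quad b_n=\mu(1-V_n/d)^{d-1},\quad\sigma_n=\partial_sU_n,\quad\rho_n=-\partial_sV_n.$$
Differentiating the recursion gives, with all indices in $[0,N]$,
$$\sigma_i=\sum_{j<i}b_j\rho_j,\qquad\rho_j=\sum_{i>j}a_i\sigma_i-\Gamma'(0).\tag{6.6}$$
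Define
$$J_{ij}=\sqrt{a_ib_j}\,1_{j<i},\qquad\mathbf J=\begin{pmatrix}0&J\\J^{\mathsf T}&0\end{pmatrix},\qquad\mathbf y=\big((\sqrt{a_i}\sigma_i)_i,(\sqrt{b_j}\rho_j)_j\big).$$
By Lemma 6.1 and Cauchy's estimates, $\rho_n=(1+e^{s_n})^{-1}+o(1)$. So $|\rho_n|\le2$, and $\sum b_j\rho_j^2$ is bounded away from zero. Since $\sum b_j=O(L)$, equation (6.6) gives $\|\mathbf J\mathbf y-\mathbf y\|=o(1/d)$. Hence $\mathbf J$ has an eigenvalue $1+o(1/d)$.

By Lemma 6.1 and dominated convergence,
$$\sum_{i,j}J_{ij}^2\longrightarrow\iint_{y<x}\frac{dx\,dy}{(1+e^x)(1+e^{-y})}=\int_0^\infty\frac{\tau\,d\tau}{e^\tau-1}=\frac{\pi^2}6.$$
The eigenvalues of $\mathbf J$ are plus and minus the singular values of $J$, and $\pi^2/6-1<0.9^2$. So all other eigenvalues of $\mathbf J$ are at most $0.9$.

Let $\mathbf e=(\mathbf e_1,\mathbf e_2)\ge0$ be the top unit eigenvector. Each half has norm $2^{-1/2}$. By the spectral gap, $\mathbf y$ is within $o(1)$ of a multiple of $\mathbf e$. With $\mathbf k=((\sqrt{a_i})_i,(\sqrt{b_j})_j)$, it follows that
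$$\langle\mathbf e,\mathbf k\rangle\ge\tfrac12\big|\langle\mathbf e_2,(\sqrt{b_j}\rho_j)_j\rangle\big|\ge c'>0.\tag{6.7}$$

**Step 4: the full linearisation.** On pairs of even $\ell^2$ sequences, consider the quadratic form
$$\mathcal Q(f_1,f_2)=2\langle\sqrt a f_1,K(\sqrt b f_2)\rangle,$$
with the weights of Section 3. Its operator has the eigenvector $(\sqrt a\,u,\sqrt b\,v)$ with eigenvalue $d$. By (3.3), it has an independent eigenvector $(\sqrt a\,w,\sqrt b\,z)$ with eigenvalue $\theta\ge1$. So *every hyperplane contains a unit vector with $\mathcal Q\ge1$*.

The form is unchanged if $a$ and $b$ are multiplied by reciprocal constants. On $\mathbb Z$ we may therefore take $a=\lambda(Kq)^{d-1}$ and $b=\mu(Kp)^{d-1}$. These have the right normalisation because $K(aKq)=dKp$ and $K(bKp)=dKq$. By (6.5),
$$a(m+i)=(1+\omega)a_i,\qquad b(m+j-M)=(1+\omega)b_j.$$

Since $\sum Kp=\sum Kq=2M+1$, the total sums of $a$ and $b$ are $O(d)$. For the same reason, their sums over $|x|>m+N$ and $|y|>M-m$ respectively are $O(d^{-9})$, because there $Kq(x)$ and $Kp(y)$ are at most $1-(1-o(1))L/d$. Discarding these two ranges changes $\mathcal Q$ by $O(d^{-4})$ on unit vectors.

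On the remaining ranges, let $S_1=\sum\sqrt af_1$ and $S_2=\sum\sqrt bf_2$. Put
$$\mathbf z=\sqrt2\,\big((f_1(m+i))_{i=0}^N,\ (-f_2(m+j-M))_{j=0}^N\big).$$
Writing $1_{|x-y|\le M}=1-1_{x-y>M}-1_{y-x>M}$ and using evenness, we get
$$\mathcal Q=2S_1S_2+\langle\mathbf z,\mathbf J\mathbf z\rangle+O(d^{-4}).$$

Choose a unit vector with $S_1+S_2=0$ and $\mathcal Q\ge1$. Write $\mathbf z=\beta\mathbf e+\mathbf z^\perp$ with $\mathbf z^\perp\perp\mathbf e$. Let $r^2=1-\|\mathbf z\|^2$, which is the squared norm outside the two windows and their mirror images. Step 3 gives
$$2S_1^2+r^2+0.1\|\mathbf z^\perp\|^2=o(1/d).$$
So $S_1\to0$ and $|\beta|\to1$. But by Cauchy–Schwarz,
$$2S_1=S_1-S_2=\sqrt2\,\beta\langle\mathbf e,\mathbf k\rangle+O\big(\sqrt d\,(r+\|\mathbf z^\perp\|)\big)+\omega=\sqrt2\,\beta\langle\mathbf e,\mathbf k\rangle+o(1).$$
This contradicts (6.7). ∎

## 7. Non-convergence below the threshold

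For $\lambda,\mu>0$, a *$(\lambda,\mu)$-front* is a real sequence $(U_j,V_j)_{j\in\mathbb Z}$ with
$$U_{j+1}-U_j=\mu e^{-V_j},\qquad V_{j-1}-V_j=\lambda e^{-U_j},\qquad U_{-\infty}=V_{+\infty}=0.$$
Its reflection $(V_{-j},U_{-j})$ is a $(\mu,\lambda)$-front. The following is proved in Section 8.

**Proposition 7.1.** (a) For every $\nu>0$ there is a front with $\mu<\nu<\lambda$.

(b) There is $c>0$ such that for all small $\nu$ there is a front with
$$\nu/2\le\mu\le\nu(1-ce^{-2\pi^2/\nu}),\qquad\nu(1+ce^{-2\pi^2/\nu})\le\lambda\le2\nu.$$

*Proof of Theorem 3(b).* Put $\nu=d/M$. For $p\in\mathcal P$, write $q=Tp$ and $p'=Tq$.

If $0\le r\le M$ is an integer and $p(>r)\le1/(4d)$, then $Kp(y)^d\ge\frac12$ for $|y|\le M-r$. Hence
$$q(y)\ge\max\Big(\frac{q(0)}2,\frac1{6M}\Big)\qquad(|y|\le M-r),\tag{7.1}$$
and so $q(>r)\ge(M-2r)/(6M)$. It therefore suffices to find $r$ with
$$M-2r\ge2M/d\qquad\text{and}\qquad p_{2k}(>r)\le\frac1{4d}\ \text{ for all }k,\tag{7.2}$$
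since then $p_{2k+1}(>r)\ge1/(3d)$.

**Case $\nu\ge100$.** Take $r=\lfloor M/3\rfloor$ and suppose $p(>r)\le1/(4d)$. For $r\le x\le M$, we have $q(x+M+1)\le\alpha q(0)$. So (2.1) and (7.1) give $Kq(x)-Kq(x+1)\ge1/(7M)$, and hence $p'(x+1)\le e^{-\nu/7}p'(x)$. As $p'(r)\le2/M$,
$$d\,p'(>r)\le\frac{2\nu}{e^{\nu/7}-1}+d\alpha\le\frac14.$$
Induction proves (7.2).

**Case $\nu<100$.** Put $\eta=(\log d)^3/d$. By hypothesis, $e^{-2\pi^2/\nu}\ge d^{-1+\varepsilon}$. Use Proposition 7.1(b) for small $\nu$, and part (a) with a finite covering for the remaining compact range. We obtain a front with
$$\nu/C\le\mu\le(1-2\eta)\nu,\qquad(1+2\eta)\nu\le\lambda\le C\nu.$$
Since $0\le V_{i-1}-V_i\le\lambda\le100C$,
$$1-e^{-U_{j+1}}\le\sum_{i\le j}\mu e^{-U_i-V_i}=\frac\mu\lambda\sum_{i\le j}(V_{i-1}-V_i)e^{-V_i}\le C'e^{-V_j}.$$
By reflection, $1-e^{-V_{j-1}}\le C'e^{-U_j}$. So the increments $\mu e^{-V_j}+\lambda e^{-U_{j+1}}$ of $U_j-V_j$ are comparable to $\nu$. With $L=5\log d$, we can therefore shift the index and choose $N=O(L/\nu)$ so that
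$$V_0,\,U_N=L+O(1),\qquad U_0,\,V_N=O(d^{-5}).$$

Let $m=\lfloor(1-\eta)M/2\rfloor$ and $r=m+N$. Then $M-2r\ge\eta M/2$. We show that the condition
$$d\,p(>m+j)\le V_j+1/d\qquad(0\le j\le N)\tag{7.3}$$
passes from $p$ to $p'$. It holds for $\delta_0$, so this will prove (7.2).

If $q(>M-m)\ge L/d$, then $q(>m-M)\le1-L/d$ by symmetry. Now (2.2) and (2.3) give $p'(>m)\le9de^{-L}\le d^{-2}$, and we are done.

Otherwise,
$$\frac1{Z(p)}\ge q(0)\ge\frac{1-2L/d}{2(M-m)+1}\ge\frac{1-\eta-O(L/d)}M.$$
By (7.3) and (2.2), $Kp(m+j-M)^d\ge e^{-V_j}(1-O(L^2/d))$. Also $d\,q(m+j+M+1)\le d\alpha/(2m+1)=\nu\omega$. Since $L^2/d=o(\eta)$, equation (2.1) gives
$$d\,\big(Kq(m+j)-Kq(m+j+1)\big)\ge\mu e^{-V_j}=U_{j+1}-U_j.$$
Because $Kq\le1$, it follows that $p'(m+j+1)\le e^{U_j-U_{j+1}}p'(m+j)$. Hence
$$d\,p'(m+j)\le\frac d{2m+1}e^{U_0-U_j}\le\lambda e^{-U_j}=V_{j-1}-V_j\qquad(0\le j\le N).$$
Finally, $d\,p'(>m+N)\le M\lambda e^{-U_N}+d\alpha\le1/d$. Summing gives (7.3) for $p'$. ∎

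## 8. Construction of the fronts

Now let $F$ be the map (6.1) with $h(z)=e^{-z}$ and $\lambda=\mu=\nu$. It has Jacobian $1$, and $\mathsf SF\mathsf S=F^{-1}$, where $\mathsf S(U,V)=(V,U)$.

Along a real forward orbit, $V_n$ decreases and $U_n$ grows at least linearly. So $\mathcal V=\lim_{n\to\infty}V_n$ exists and is continuous in the initial point and in $\nu$. Likewise $\mathcal U=\lim_{n\to-\infty}U_n=\mathcal V\circ\mathsf S$ exists. Then
$$(U_n-\mathcal U,\ V_n-\mathcal V)\text{ is a }(\nu e^{-\mathcal U},\nu e^{-\mathcal V})\text{-front.}\tag{8.1}$$

### 8.1 Invariant curves

Write $\delta g(x)=g(x+\frac12)-g(x-\frac12)$ and $\Sigma g(x)=\sum_{n\ge0}g(x-n-\frac12)$. On the half-plane $\nu\operatorname{Re}x\le-3$, consider the equations
$$U=\Sigma(\nu e^{\nu x-W}),\qquad W=\Sigma(\nu(1-e^{-U})).$$
Since $\nu\sum_{n\ge0}e^{-\nu(n+1/2)}\le1$, the composite map $W\mapsto U\mapsto W$ is a $\frac12$-contraction of the ball $\sup|W|\le1$.

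Its fixed point is holomorphic, real on the real axis, $2\pi i/\nu$-periodic and continuous in $\nu$. It satisfies $U,W=O(e^{\nu\operatorname{Re}x})$. With $V=W-\nu x$ we have
$$\delta U=\nu e^{-V},\qquad\delta V=-\nu e^{-U},$$
and these relations extend $U$ and $V$ to entire functions. Put
$$\gamma(x)=\big(U(x-\tfrac14),V(x+\tfrac14)\big),\qquad\tilde\gamma(x)=\mathsf S\gamma(-x).$$
On both curves $F$ acts as $x\mapsto x+1$. For real $x$ we have $\mathcal U(\gamma(x))=0=\mathcal V(\tilde\gamma(x))$.

The contraction also applies along a single arithmetic progression. So an orbit asymptotic to $\gamma(x+n)$ as $n\to-\infty$ coincides with it. By reversal, the same holds for $\tilde\gamma$ as $n\to+\infty$.

### 8.2 Proof of Proposition 7.1(a)

Suppose $\mathcal V(\gamma(x))\ne0$ for some real $x$. Then (8.1) gives a front with two distinct parameters, one of them equal to $\nu$. A small change of the parameter of $F$ puts them on opposite sides of the original $\nu$. We reflect if necessary, and we are done.

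So assume that $\mathcal V\circ\gamma=0$ on $\mathbb R$. Let $\Omega$ be the set of $x\in\mathbb C$ such that $\gamma(x+n)$ lies in the trapping region of (6.3) for some $n\in\mathbb Z$. It is open, is $1$-periodic, and contains $\mathbb R$. Let $\Omega_0$ be its component containing $\mathbb R$. On the lines $\operatorname{Im}x=\pm\pi/\nu$ the function $W$ is real, so $|\operatorname{Im}V|=\pi$ there. Hence $\Omega_0$ lies between these lines.

By (6.3) and the identity theorem, $V(x+n+\frac14)\to0$ exponentially fast and locally uniformly on $\Omega_0$. So
$$\kappa(x)=\lim_{n\to\infty}\big(U(x+n-\tfrac14)/\nu-n+\tfrac14\big)$$
is holomorphic on $\Omega_0$, and $\kappa(x+1)=\kappa(x)+1$. Moreover, $\tilde\gamma(y)=(\nu(y-\frac14),0)+o(1)$ uniformly as $\operatorname{Re}y\to\infty$. The uniqueness statement above gives $\gamma(x)=\tilde\gamma(\kappa(x))$.

Suppose $x_i\to x_*\in\partial\Omega_0$ with $\operatorname{Re}\kappa(x_i)$ bounded below. Then for a fixed large $n$, the limit $\gamma(x_*+n)$ lies in the trapping region. This puts $x_*$ in $\Omega$, which is impossible for a boundary point of a component.

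So the $1$-periodic harmonic function $\operatorname{Re}(\kappa(x)-x)$ tends to $-\infty$ at the nonempty boundary of $\Omega_0$. It is then nonconstant and attains an interior maximum, a contradiction. ∎

### 8.3 Proof of Proposition 7.1(b)

We need a fact about nearly periodic functions.

**Lemma 8.1.** Write $t=-\operatorname{Im}\xi$. Let $g$ be holomorphic on $\{|\operatorname{Re}\xi|<A,\ t>t_0\}$, with $g\to0$ uniformly as $t\to\infty$. Suppose $g(\xi+1)-g(\xi)=O(e^{-bt})$, where $2\pi<b<4\pi$. Then $g=\beta e^{-2\pi i\xi}+O(e^{-bt})$ on $|\operatorname{Re}\xi|<A-1$, for some constant $\beta$.

*Proof.* Put $Q=e^{2\pi i(s-\xi)}$. Then $g(\xi)=\oint g(s)(Q-1)^{-1}ds$, taken around a half-strip of width $1$ whose sides are at distance at least $\frac14$ from $\xi$. Combine the two vertical sides, so that only $g(s+1)-g(s)$ appears on them. Now write
$$\frac1{Q-1}=-1-Q+\frac{Q^2}{Q-1}.$$
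The first two terms give $\beta_0+\beta e^{-2\pi i\xi}$. The last is $O(\min(|Q|,|Q|^2))$ and contributes $O(e^{-bt})$. Since $g\to0$, we have $\beta_0=0$. The constants $\beta$ agree for overlapping ranges of $\operatorname{Re}\xi$. ∎

From now on $\nu$ is small, and constants do not depend on $\nu$.

**Step 1: approximation near the singularity.** Let $\xi=x-i\pi/\nu$, and put
$$U^0=\log(1+e^{\nu x})=\log(1-e^{\nu\xi}),\qquad B=(U^0)',\qquad r=\delta U^0-B.$$
Regard $\phi=U-U^0$ and $\psi=W-U^0$ as functions of $\xi$. They satisfy
$$\delta\phi=B(e^{-\psi}-1)-r,\qquad\delta\psi=(B-\nu)(e^{-\phi}-1)-r.\tag{8.2}$$
On $\nu\operatorname{Re}x\le-3$ we have $r=O(\nu^3e^{\nu\operatorname{Re}x})$. So the contraction of Section 8.1 moves $U^0$ by $O(\nu^2)$, and $\phi,\psi=O(\nu^2)$ there.

We claim that, for a large constant $R$,
$$\phi,\psi=O(|\xi|^{-2})\quad\text{when }-3/\nu\le\operatorname{Re}\xi\le10,\ \ |\operatorname{Im}\xi|\le4/\nu,\ \ \operatorname{dist}(\xi,[0,\infty))\ge R.\tag{8.3}$$
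Near this region $|\nu\xi|\le5+o(1)<2\pi$. Hence $B=1/\xi+O(\nu)$ and $r=O(|\xi|^{-3})$. Let $m(\xi)=\max(|\phi(\xi-\frac14)|,|\psi(\xi+\frac14)|)$. Since $|e^z-1|\le1.3|z|$ for $|z|\le\frac12$, equation (8.2) gives
$$m(\xi+1)\le\Big(1+\frac3{2|\xi|}+C\nu\Big)m(\xi)+C|\xi|^{-3}\qquad\text{as long as }m(\xi)\le\tfrac14.$$
Along a horizontal line from $\xi'$ to $\xi$, the sum of the reciprocal moduli is at most $\log(|\xi'|/|\xi|)+C$. So the product of the growth factors is at most $C(|\xi'|/|\xi|)^{3/2}$. Starting just to the left of $\operatorname{Re}\xi=-3/\nu$, we obtain
$$m(\xi)\le C\nu^2(\nu|\xi|)^{-3/2}+C|\xi|^{-3/2}\sum_{n\ge0}|\xi-n|^{-3/2}\le C'|\xi|^{-2}.$$
Here $C'$ does not depend on $R$, so the induction closes for large $R$. This proves (8.3).

For $|x|\le1$, the two coordinates of $\gamma(x)$ differ by $\nu x+O(\nu^2)$. They are therefore equal at some real $x_0=O(\nu)$. Replace $U(x),V(x)$ by $U(x+x_0),V(x+x_0)$, and redefine $W,\gamma,\tilde\gamma,\phi,\psi$ accordingly. Since $\nu/|\xi|=O(|\xi|^{-2})$, estimate (8.3) persists on a slightly smaller region. Now $\Delta=\tilde\gamma-\gamma$ satisfies $\Delta(0)=0$. By periodicity, for $0\le\operatorname{Im}x<\pi/\nu$,
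$$\Delta(x)=\big(\psi(\tfrac14-\xi)-\phi(\xi-\tfrac14),\ \ \phi(-\tfrac14-\xi)-\psi(\xi+\tfrac14)\big).\tag{8.4}$$

**Step 2: a rough upper bound on $\Delta$.** Let $Y=\pi/\nu-R'$, with $R'$ a large constant. Consider the rectangle $|\operatorname{Re}x|\le6$, $|\operatorname{Im}x|\le Y$. By (8.3), (8.4) and complex conjugation, $|\Delta|\le1$ there. Between $\gamma(x)$ and $\tilde\gamma(x)$ we have $DF=\mathrm{Id}+O(1/R'+\nu)$. Hence $|\Delta(x+1)-\Delta(x)|\le\epsilon_0|\Delta(x)|$, with $\epsilon_0$ as small as we wish. We claim that on this rectangle
$$|\Delta(x)|\le Ce^{-4(Y-|\operatorname{Im}x|)}.\tag{8.5}$$

By the difference inequality it suffices to treat $|\operatorname{Re}x|\le\frac12$. Let $A$ be the best constant in (8.5) on that part, and take $x$ there with $y=\operatorname{Im}x$ and $|y|\le Y-1$. Integrate $\Delta(s)$ against
$$\pi\cot\pi(s-x)-\pi\cot\pi s=\frac{\pi\sin\pi x}{\sin\pi(s-x)\,\sin\pi s}$$
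around the rectangle $|\operatorname{Re}s-\frac12\operatorname{Re}x|\le\frac12$, $|\operatorname{Im}s|\le Y$. The residues sum to $\Delta(x)-\Delta(0)=\Delta(x)$. The kernel is $1$-periodic and is $O(e^{-2\pi(|\operatorname{Im}s|-|y|)^+})$ on the contour. Combining the vertical sides and using $4<2\pi$, we get
$$|\Delta(x)|\le(C+C\epsilon_0A)\,e^{-4(Y-|y|)}.$$
This is also trivially true for $|y|>Y-1$. Thus $A\le C+C\epsilon_0A$, which proves (8.5).

**Step 3: the limit $\nu\to0$.** By (8.3) and Montel's theorem, $(\phi,\psi)$ has subsequential limits on $\{\operatorname{Re}\xi<9,\ \operatorname{dist}(\xi,[0,\infty))>R+1\}$. They are $O(|\xi|^{-2})$ and solve the limit of the system (8.2).

Such a solution is unique. Indeed, far to the left, the size $m$ of the difference of two solutions satisfies $m(\xi+1)\le(1+\frac3{2|\xi|})m(\xi)$. Therefore $m(\xi)\le Cn^{3/2}m(\xi-n)\to0$.

The limiting system is symmetric in its two unknowns. So $\phi$ and $\psi$ converge to the same function $\varphi=O(|\xi|^{-2})$, and
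$$\delta\varphi=\frac{e^{-\varphi}}\xi-\log\frac{\xi+1/2}{\xi-1/2}.\tag{8.6}$$

Put $\Theta(x)=\det(\gamma'(x),\Delta(x))$ and $t=-\operatorname{Im}\xi$. We have $\det DF=1$, while $\gamma'$ and $D^2F$ are bounded in the region considered. By (8.5), for $|\operatorname{Re}x|\le6$ and $R'\le t\le\pi/\nu$,
$$\Theta(x+1)-\Theta(x)=O(|\Delta(x)|^2)=O(e^{-8t}).\tag{8.7}$$
Define
$$w=\frac1\xi+\varphi'=\frac1\xi+O(|\xi|^{-2}),\qquad g(\xi)=\frac{\varphi(-\xi)-\varphi(\xi)}{w(\xi)}.$$
By (8.4), $\Theta$ converges locally uniformly in $\xi$ to
$$\Theta_0(\xi)=w(\xi-\tfrac14)\,w(\xi+\tfrac14)\,\big(g(\xi+\tfrac14)-g(\xi-\tfrac14)\big).\tag{8.8}$$
By (8.7) and Lemma 8.1, $\Theta_0=c_*e^{-2\pi i\xi}+O(e^{-8t})$ for some constant $c_*$.

Again by (8.7), the integral
$$c_\nu(t)=\int_{-1/2-it}^{1/2-it}\Theta\,e^{2\pi i\xi}\,d\xi$$
satisfies $|c_\nu'(t)|\le Ce^{(2\pi-8)t}$. This bound is integrable and uniform in $\nu$, so $c_\nu(\pi/\nu)\to c_*$. The value $t=\pi/\nu$ corresponds to real $x$, where $|e^{2\pi i\xi}|=e^{2\pi^2/\nu}$. Therefore
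$$\max_{x\in[-1/2,1/2]}|\Theta(x)|\ge(|c_*|-o(1))\,e^{-2\pi^2/\nu}.\tag{8.9}$$

**Step 4: $c_*\ne0$.** Suppose $c_*=0$. Then (8.8) gives $g(\xi+\frac12)-g(\xi)=O(e^{-7t})$, and also $g\to0$. Lemma 8.1 gives $g=\beta e^{-2\pi i\xi}+O(e^{-7t})$, and the half-step relation forces $\beta=0$. So the odd function $\varphi(-\xi)-\varphi(\xi)$ is $O(e^{-7|\xi|})$ along the imaginary axis.

Apply Cauchy's formula to $\varphi(\xi)$ on the left half-plane and to $\varphi(-\xi)$ on the right half-plane, each with a large disc removed, and add. For large negative $\xi$ this gives
$$\varphi(\xi)=\int\frac{d\mathfrak m(s)}{\xi-s}.$$
Here $\mathfrak m$ is a finite complex measure on a circle and the imaginary axis, with density $O(e^{-7|s|})$ on the axis. Thus, as $\xi\to-\infty$, there is an asymptotic expansion
$$\varphi\sim\sum_{n\ge2}c_n\xi^{-n},\qquad c_n=\int s^{n-1}d\mathfrak m(s)=O\big(7^{-n}(n-1)!\big).$$

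This series solves (8.6) formally. Substituting $\xi=i\tau$, the series $\chi(\tau)=-\sum c_n(i\tau)^{-n}=\sum\chi_n\tau^{-n}$ satisfies
$$-2\sin(\partial_\tau/2)\,\chi=\frac{e^\chi}\tau-2\arctan\frac1{2\tau}.$$
Its Borel transform $\hat\chi(\zeta)=\sum\chi_n\zeta^{n-1}/(n-1)!$ converges for $|\zeta|<7$. The transform turns $\partial_\tau$ into multiplication by $-\zeta$, and products into convolutions on $[0,\zeta]$. Hence
$$2\sin(\zeta/2)\,\hat\chi(\zeta)=1-\frac{\sin(\zeta/2)}{\zeta/2}+\int_0^\zeta\sum_{k\ge1}\frac{\hat\chi^{*k}}{k!}.\tag{8.10}$$
The sum converges locally uniformly, since $|\hat\chi^{*k}|\le C^k/(k-1)!$ on smaller discs.

Comparing coefficients in (8.10) determines the $\chi_n$ recursively. They are real, and $\chi_2=1/12$. Let $\zeta_0$ be the first positive zero of the left side of (8.10). Then $\zeta_0\le2\pi<7$ and $\hat\chi>0$ on $(0,\zeta_0)$. So the right side is strictly positive at $\zeta_0$. This contradiction shows that $c_*\ne0$.

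**Step 5: conclusion.** Use convergence of the Euler scheme to (6.2) for a bounded time, followed by (6.3). This shows that on a fixed complex neighbourhood of $z_*=(\log2,\log2)$, the functions $\mathcal V$ and $\mathcal U$ are holomorphic and converge uniformly to $-\log(e^{-U}+e^{-V})$ as $\nu\to0$. Their second derivatives are therefore bounded near $z_*$. At points $z_*+o(1)$, their gradients are $(\frac12,\frac12)+o(1)$.

Take a real $x$ attaining the maximum in (8.9). Then $\gamma(x)=z_*+o(1)$. Since $\mathcal U\circ\gamma=0$, the gradient $\nabla\mathcal U(\gamma(x))$ is perpendicular to $\gamma'(x)$. Hence
$$|\nabla\mathcal U\cdot\Delta|=|\nabla\mathcal U|\,|\Theta|/|\gamma'|\ge ce^{-2\pi^2/\nu}.$$
By (8.5), $|\Delta(x)|^2=O(e^{-8\pi/\nu})$, and $8\pi>2\pi^2$. So Taylor's formula shows that $\sigma=\mathcal U(\tilde\gamma(x))$ satisfies $c'e^{-2\pi^2/\nu}\le|\sigma|=o(1)$.

Recall that $\mathcal V(\tilde\gamma(x))=0$. At the point $\tilde\gamma(x)-\frac\sigma2(1,1)$ we therefore have
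$$\mathcal U=(\tfrac12+o(1))\sigma,\qquad\mathcal V=-(\tfrac12+o(1))\sigma.$$
By (8.1), the orbit of this point gives the required front, after a reflection if necessary. This completes the proofs of Proposition 7.1 and Theorem 3. ∎
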